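# Centralized efficiency in distributed field estimation from barely more than log t bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Sahu, Jakovetić and Kar, each agent of a random network estimates only a few coordinates of an unknown vector. We show that the agents can attain the covariance of the optimal centralized estimator with local memory, assuming only finite variance, global observability and mean connectivity. For Gaussian noise, this is possible with O(f(t)) bits up to time t if and only if f(t)/log t → ∞, unless no communication is needed at all. The converse holds even for event-triggered, real-valued messages. We also find the optimal order of the excess risk at each communication rate, and we characterize the condition "A5" of those authors, answering their open question.

## 1. Model and previous results

Let $\theta\in\mathbb R^d$ be unknown. Agent $n\in\{1,\dots,N\}$ has an interest set $I_n\subseteq\{1,\dots,d\}$. In each time slot $t\ge1$ it observes
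$$y_n(t)=H_n\theta_{I_n}+\gamma_n(t)\in\mathbb R^{M_n}.$$
Put $\nu=\sum_n|I_n|$, $J\theta=(\theta_{I_n})_n\in\mathbb R^\nu$ and $H=\operatorname{diag}(H_n)$. We assume throughout:

- **(M1)** The stacked noises $\gamma(t)$ are i.i.d., with mean zero and covariance $R=\operatorname{diag}(R_n)\succ0$.
- **(M2)** With $A=H^\top R^{-1}H$, the matrix $G=J^\top AJ$ is invertible.
- **(M3)** The undirected communication graphs are i.i.d. over slots and independent of the noise. The *mean graph*, formed by the links of positive probability, is connected.

As in [1], agents share a clock, and each knows its current neighbours and its own $H_n,R_n$. Multiplying $y_n,H_n$ by $R_n^{-1/2}$, we take $R=I$. Write $\bar y_t,\bar\gamma_t$ for averages over slots $1,\dots,t$.

The centralized least-squares estimator $G^{-1}J^\top H^\top\bar y_t$ has covariance $G^{-1}/t$, which is the Cramér–Rao bound for Gaussian noise. Let $x(t)\in\mathbb R^\nu$ stack the agents' estimates. Call a protocol **efficient** if, for every $\theta$,
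$$\sqrt t\,(x(t)-J\theta)\Rightarrow\mathcal N(0,\Sigma_*),\qquad \Sigma_*=JG^{-1}J^\top .$$

### CIRFE

Let $\Gamma_0$ be the graph on the pairs $(n,r)$, $r\in I_n$, which joins $(n,r)$ to $(l,r)$ when $nl$ is in the mean graph. Let $L(t)$ be the Laplacian of its edges that are up in slot $t$. The estimator CIRFE [1] is
$$x(t+1)=x(t)-\beta_tL(t)x(t)+\tfrac a{t+1}H^\top(y(t)-Hx(t)).$$
The main theorems of [1] give strong consistency, mean square error $O(1/t)$ and asymptotic normality. They use $\Theta(t)$ real-valued messages and three further assumptions:

- noise moments of order $2+\epsilon$;
- a gain $a$ above a threshold that depends on the global model;
- the condition **A5**: $(\beta_0/a)\,\mathbb EL(t)+A\succ0$.

A5 holds if, for each $r$, the agents interested in $r$ induce a connected subgraph. We call this the *connected case*. Finding a necessary condition for A5 is posed as an open question in [1, §II-B].

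CIRFE is generally inefficient. In the connected case, the proof in [1] reduces it to a recursion with gain $aQ/(t+1)$, where $Q$ is diagonal and $1/Q_{rr}$ counts the agents interested in $r$. The limit covariance $V$ of that recursion solves
$$(aQG-\tfrac12I)V+V(aQG-\tfrac12I)^\top=a^2QGQ.$$
(The closed form printed in [1] omits $a$ and treats $QG$ as symmetric.) Then $V-G^{-1}$ solves the same equation with right side $(aQ-G^{-1})G(aQ-G^{-1})$. So $V\succeq G^{-1}$, and equality forces $G$ to be diagonal.

### Other work

- Kar, Moura and Poor [2] obtain efficiency on random networks, even with unknown $R_n$. Every agent stores and sends a $d$-vector and a $d\times d$ matrix in every slot.
- Sahu, Jakovetić and Kar [3] obtain error $O(1/t)$ from $t^{1/2+\epsilon}$ transmissions of full real vectors, and a network-independent covariance from $t^{3/4+\epsilon}$.
- The event-triggered scheme [4] and the one-bit scheme [5] have decaying communication rates, at the price of slower guaranteed convergence.
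- With a fusion centre or a single link, efficiency under reduced communication is obtained in [6, 7, 8].
- Han, Kostina and Hassibi [9] show, for a point-to-point control problem, that $\Theta(\log T)$ bits are necessary and sufficient for the optimal *order* of regret.

I know of no earlier estimator for random networks that is efficient with subpolynomial communication, even when every $I_n$ is the full set. I also know of no earlier matching lower bound.

## 2. New results

A **rate** is a nondecreasing unbounded function $\phi$ on $[1,\infty)$ with $\phi(1)=1$ and $\phi(t)/t$ nonincreasing. Put
$$\Phi(t)=1+\int_1^t\phi(s)\,\frac{ds}s\le1+\phi(t)\log t.$$
Examples are $t^\beta$ for $0<\beta\le1$, and $1+\log(1+\log t)$.

**Theorem 1.** Assume (M1)–(M3). For every rate $\phi$, the *relay protocol* of §3 has the following properties, with $\Sigma=\Sigma_*$ and $C$ independent of $t,T,\theta$.

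(a) $x(t)\to J\theta$ almost surely, and $\sqrt t(x(t)-J\theta)\Rightarrow\mathcal N(0,\Sigma)$.

(b) For all $t\ge1$, in trace norm,
$$\Big\|\mathbb E\big[(x(t)-J\theta)(x(t)-J\theta)^\top\big]-\frac\Sigma t\Big\|_{\rm tr}\le\frac{C(1+\|\theta\|^2)}{t\,\phi(t)}.$$

(c) The expected total number of bits sent by time $t$ is at most $C(1+\|\theta\|^2)\Phi(t)$. At most $C\phi(T)$ slots of $(T,2T]$ contain a transmission.

(d) Between slots, agent $n$ keeps $O(|I_n|+M_n)$ numbers besides $H_n,R_n$. No parameter depends on the other agents' sensing matrices or on the link probabilities.

Theorem 1 avoids A5 by letting agents forward short packets for one another. The next theorem keeps CIRFE's communication pattern, in which neighbours exchange only coordinates that they share.

Call the components of $\Gamma_0$ *clusters*, and let $K_0$ have their indicator vectors as columns. Row $i$ of the original, unwhitened $H_n$ *sees* a cluster if the cluster contains some $(n,r)$ with $(H_n)_{ir}\ne0$.

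**Theorem 2.**

(i) A5 holds if and only if $HK_0$ has full column rank. If it fails, CIRFE is inconsistent from almost every initial state, whatever its gains.

(ii) A5 implies that, for every set of $j$ clusters, at least $j$ rows see a member of the set. Conversely, this condition implies A5 for almost all values of the nonzero entries of $H$.

(iii) Under A5, the *direct protocol* of §3 satisfies (a)–(c) with $\Sigma=K_0(K_0^\top AK_0)^{-1}K_0^\top$. In the connected case $\Sigma=\Sigma_*$, so it is efficient.

In (iii), an agent keeps two extra numbers per neighbour and shared coordinate. Its bounds per stored coordinate have no explicit dependence on $N$ or $d$ (Proposition 6). In the connected case, therefore, the trade-off between message dimension and asymptotic variance described in [1] disappears.

### Lower bounds

Fix an agent $n$ and a coordinate $r\in I_n$. We allow any protocol of the following form.

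- A seed $\zeta$, independent of $\theta$ and the noise, contains all coins and link states.
- In slot $t$, the agent receives $w_t$, a measurable function of $\zeta$ and *all* agents' observations before slot $t$. It is either silence or a message of unlimited size.
- Its estimate $\tilde\theta_t$ of $\theta_r$ is a measurable function of $\zeta$, $y_n(1),\dots,y_n(t)$ and $w_1,\dots,w_t$.

This covers CIRFE, our protocols, and event-triggered protocols in which silence carries information. Let $\mathcal M(t)$ count the nonsilent slots up to $t$.

Let $b=(b_l)_{l\le N}$ be the $r$-th column of $HJG^{-1}$, split by agent, and put $\sigma^2=\sum_{l\ne n}\|b_l\|^2$. Thus $\sigma=0$ exactly when the centralized estimator of $\theta_r$ uses only agent $n$'s data.

**Theorem 3.** Let the noise be Gaussian and $\sigma>0$. Draw $\theta\sim\mathcal N(0,\tau^2I)$, where $\tau$ is sufficiently large in terms of the model. Every protocol satisfies the following.

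(i) For each integer $T\ge1$, with $m_T=\max\{1,\mathbb E[\mathcal M(2T)-\mathcal M(T)]\}$,
$$\frac1T\sum_{t=T+1}^{2T}\Big(\mathbb E(\tilde\theta_t-\theta_r)^2-\frac{(G^{-1})_{rr}}t\Big)\ge\frac{\sigma^2}{2048\,T\,m_T}.$$

(ii) If the protocol is efficient, then $\mathcal M(t)/\log t\to\infty$ in probability.

So the remainder in Theorem 1(b) has optimal order for every rate. For example, with $O(t^\beta)$ bits or messages, the optimal averaged excess risk is $\Theta(t^{-1-\beta})$.

**Corollary 4.** Let the noise be Gaussian, let $\sigma>0$ for some $(n,r)$, and let $f\ge1$. There is an efficient protocol that, for each $\theta$, sends $O(f(t))$ expected bits by time $t$ **if and only if** $f(t)/\log t\to\infty$. The same holds with messages of unlimited size in place of bits.

**Theorem 5.** Assume (M1)–(M3), but let the $R_n$ be unknown. If $f(t)/\log t\to\infty$, there is an efficient protocol that sends $O_{\mathbb P}(f(t))$ bits by time $t$. Agent $n$ keeps $O(|I_n|+M_n^2)$ numbers besides $H_n$.

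**Limitations.** Messages have variable length, and links that are up are noiseless. The relay protocol needs a bound on $N$ and two partner addresses per stored coordinate. Its constants may be exponentially large in $N$.

**Credit for the tools.** The inner iteration is relaxed ADMM for lossy networks [10]. Its analysis through a weighted norm and an error bound follows [11], where tracking up to a fixed error neighbourhood is proved. Differential quantization on sparse epochs appears in [9]. Relaying through uninterested agents appears in [12], where relays store the extra coordinates. The inverse-rate law in Theorem 3(i) parallels the one for sampling Brownian motion [13].

## 3. The protocols

Both protocols run on a graph $\Gamma$ with vertices $(n,r)$, $r\in I_n$, whose edges join only vertices with the same $r$. Each edge has two *ports* $h,\bar h$, one at each end. Port $h$ sits at vertex $v(h)$ and belongs to that vertex's agent. Define
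$$(Sx)_h=x_{v(h)},\qquad (Pz)_h=z_{\bar h},\qquad D=S^\top S,\qquad U=(I-P)S,\qquad L=S^\top U.$$
Here $D$ is the degree matrix of $\Gamma$, $L$ is its Laplacian, and $U^\top U=2L$.

**Schedule.** For an integer $B\ge1$, set
$$t_1=1,\qquad t_{k+1}=t_k+B\lceil t_k/\phi(t_k)\rceil,\qquad s_k=(t_k\phi(t_k))^{-1/2}.$$
Round $k$ occupies slots $t_k+1,\dots,t_k+B$. All other slots are silent.

**Iteration.** Each agent maintains the running mean of its observations. Each port holds a number, starting from $z^1=0$. Let
$$x^k=(A+D)^{-1}\big(H^\top\bar y_{t_k}+S^\top z^k\big),\qquad g^k_h=x^k_{v(\bar h)}-\tfrac12(z^k_h+z^k_{\bar h}).\tag{1}$$
Since $A+D$ is block diagonal by agents, $x^k$ is computed locally. The output is $x(t)=x^k$ for $t_k\le t<t_{k+1}$.

Using a fresh coin, round $g_h^k/s_k$ without bias to one of the two adjacent integers. Call the result $q_h^k$. The owner of $\bar h$ tries to deliver it to the owner of $h$, in an Elias code of $O(1+\log(1+|q_h^k|))$ bits [14]. Let $\chi^k_h\in\{0,1\}$ indicate delivery, and update
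$$z_h^{k+1}=z_h^k+\chi_h^k\,s_kq_h^k.\tag{2}$$
The sender needs to know $z_h^k$. Both implementations below provide it.

**Direct protocol.** Take $\Gamma=\Gamma_0$ and $B=1$. Each integer is sent if its link is up. The sender knows whether this happened, so it keeps an exact copy of $z_h$.

**Relay protocol.** For each $r$, join the vertices $(n,r)$ into a path in any fixed order, regardless of physical adjacency. Let $\Gamma$ be the union of these paths, and take $B\ge2N$. A round runs as follows.

1. Independently, with probability $1/2$, each agent that owns ports picks one, $h$, uniformly. It creates a *request* addressed to the owner of $\bar h$. The request carries the name $h$ and the parity of the number of deliveries so far to $h$.
2. In each slot, an agent holding a packet passes it to a uniformly random current neighbour, or drops it if there is none. An agent receiving several packets in one slot drops them all.
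3. A request that reaches its addressee is replaced by a *reply* $(h,q_h^k)$, addressed to the owner of $h$. A reply that reaches its addressee is delivered and removed.
4. At the end of the round, (2) is applied and all remaining packets are dropped.

The responder recovers $z_h^k$ as in the alternating-bit protocol. At the first request it receives, $z_h^k=0$. Afterwards it remembers the value of $z_h$ and the parity at the last request it answered, and the increment it then sent. No other increment can have been applied since, and the new parity shows whether that one was.

An agent has at most $2|I_n|$ ports and holds at most one packet. This proves Theorem 1(d).

**Two properties.** Both protocols satisfy the following, the direct one under A5.

- **(C1)** $\mu:=\lambda_{\min}(A+L)>0$.
- **(C2)** The vectors $\chi^k$ are i.i.d. and independent of the data and rounding coins, and $p_h:=\mathbb E\chi_h^k>0$.

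For the direct protocol, (C2) is immediate. Also $\ker L=\ker\mathbb EL(t)$, so (C1) is equivalent to A5.

For the relay protocol, $\ker L=\operatorname{range}J$, so (C1) follows from (M2). Routing ignores payloads and restarts each round, which gives the independence in (C2). With positive probability, the only request is for $h$, and it travels to its addressee and back along a shortest path of the mean graph. This takes at most $2(N-1)$ slots, so $p_h>0$.

Since $L\preceq2D$, (C1) also makes $A+D$ invertible.

## 4. Proof of the upper bounds

Let $K$ have the indicators of the components of $\Gamma$ as columns, and put $\Sigma=K(K^\top AK)^{-1}K^\top$. Let $\lambda$ be the least positive eigenvalue of $L$, and let $p=\min_hp_h$. If $\Gamma$ has no edges, take $\lambda=p=1$. Put $\Lambda=\nu+\|J\theta\|^2$.

In this section, $C$ depends only on $\phi$, $B$ and upper bounds for $\|A\|,\|D\|,1/\mu,1/\lambda,1/p$.

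**Proposition 6.** Under (M1), (C1) and (C2), statement (a) holds, the left side of (b) is at most $C\Lambda/(t\phi(t))$, and $\mathbb E\|q^k\|^2\le C\Lambda$ for every $k$.

### Step 1: the schedule

Put $\omega_k=t_{k+1}/t_k$ and $\delta_k^2=1/t_k-1/t_{k+1}$. Since $\phi(t)\le t$,
$$B/\phi(t_k)\le\omega_k-1\le2B/\phi(t_k).$$
Together with $\phi(t_{k+1})\le\omega_k\phi(t_k)$, this gives
$$\omega_k\to1,\qquad 1\le s_k/s_{k+1}\le\omega_k,\qquad s_k^2/3\le\delta_k^2\le2Bs_k^2.\tag{3}$$
In particular $\sum_ks_k^2\le3$. For $t_k\le t<t_{k+1}$ we also have $1/t\le s_k$ and $s_k^2\le C/(t\phi(t))$.

For $s\le t$, (M1) gives
$$\mathbb E[\bar\gamma_s\bar\gamma_t^\top]=I/t,\qquad\operatorname{Cov}(\bar\gamma_s-\bar\gamma_t)=(1/s-1/t)I.\tag{4}$$

### Step 2: the error recursion

With $L^+$ the pseudoinverse, define
$$Y=\Sigma H^\top,\qquad Z=SY+UL^+(AY-H^\top),$$
$$X=(A+D)^{-1}S^\top,\qquad F=\tfrac12(I+P)-PSX.$$
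The matrix $\Sigma$ inverts the compression of $A$ to $\ker L$, so $\|\Sigma\|\le1/\mu$. Also $YY^\top=\Sigma$ and $\|UL^+\|^2\le2/\lambda$. Hence $\|Y\|,\|Z\|\le C$. As $Z$ has at most $\|D\|\nu$ rows, $\|Z\|_F^2\le C\nu$.

Since $K^\top(AY-H^\top)=0$, the columns of $AY-H^\top$ lie in the range of $L$. Moreover $PSK=SK$ and $(I+P)U=0$. Therefore
$$H^\top+S^\top Z=(A+D)Y,\qquad\tfrac12(I+P)Z=PSY.$$
Set $e^k=z^k-Z\bar y_{t_k}$. Then (1) becomes
$$x^k=Y\bar y_{t_k}+Xe^k,\qquad g^k=-Fe^k.\tag{5}$$

Let $\xi^k=s_kq^k-g^k$. Its entries are at most $s_k$ in absolute value. It has mean zero given all the data, all delivery indicators and the earlier coins. Viewing $\chi^k$ as a diagonal matrix, we obtain
$$e^{k+1}=(I-\chi^kF)e^k+\chi^k\xi^k-Z(\bar\gamma_{t_{k+1}}-\bar\gamma_{t_k}).\tag{6}$$

### Step 3: contraction

Let $\mathcal C=\{v:Pv=-v,\ S^\top v=0\}$, the space of circulations on $\Gamma$. Both $X$ and $F$ vanish on $\mathcal C$. Define a norm and a seminorm by
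$$\|e\|_*^2=\sum_he_h^2/p_h,\qquad [e]=\min_{v\in\mathcal C}\|e-v\|_*.$$
If $\Pi$ is the Euclidean projection onto $\mathcal C^\perp$, then $\|\Pi e\|\le[e]\le p^{-1/2}\|\Pi e\|$.

**Lemma 7.** There is $\rho\in(0,1)$, depending only on the parameters allowed for $C$, such that for every fixed $e$,
$$\|Xe\|+\|Fe\|\le C[e],\qquad\mathbb E\,[(I-\chi^kF)e]^2\le\rho^2[e]^2.$$

*Proof.* Write $w_\pm=\frac12(I\pm P)w$, which is an orthogonal decomposition. Put $x=Xe$ and $u=e-Sx$. Then
$$S^\top u=Ax,\qquad Fe=(Sx)_-+u_+,\qquad e-Fe=(Sx)_++u_-.$$
Hence $\|Fe\|^2=\frac12x^\top Lx+\|u_+\|^2$ and $\langle Fe,e-Fe\rangle=\langle Sx,u\rangle=x^\top Ax$. It follows that
$$\langle e,Fe\rangle=\|Fe\|^2+x^\top Ax\ge\max\{\|Fe\|^2,\tfrac\mu2\|x\|^2\}.\tag{7}$$
So $\|F\|\le1$ and $\|X\|^2\le2/\mu$. Applying these bounds to $\Pi e$ proves the first claim.

Suppose next that $e\perp\mathcal C$. Since $Sx$ and $u_+$ are orthogonal to $\mathcal C$, so is $u_-$. Within $\{w:Pw=-w\}$, the orthogonal complement of $\mathcal C$ is the range of $U$. As $\ker U=\ker L$, this gives
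$$u_-=UL^+S^\top u_-=UL^+(Ax-S^\top u_+).$$
Using $e=Sx+u_++u_-$ and $\|u_+\|\le\|Fe\|$, we get $\|e\|\le c(\|x\|+\|Fe\|)$ for some $c\ge1$ depending only on $\|A\|,\|D\|,\lambda$. By (7),
$$\|e\|\le c\sqrt{2\|e\|\|Fe\|/\mu}+c\|Fe\|\le\tfrac12\|e\|+(c^2/\mu+c)\|Fe\|.$$
Put $\kappa=2c^2/\mu+2c$. For arbitrary $e$, applying this to $\Pi e$ gives $[e]^2\le\kappa^2\|Fe\|^2/p$.

Finally, subtract an element of $\mathcal C$ from $e$ so that $[e]=\|e\|_*$. This changes neither side of the second claim. By (7),
$$\mathbb E\|e-\chi^kFe\|_*^2=\|e\|_*^2-2\langle e,Fe\rangle+\|Fe\|^2\le[e]^2-\|Fe\|^2\le(1-p/\kappa^2)[e]^2.\qquad\square$$

### Step 4: tracking and statement (a)

Let $a_k$ be the $L^2$ norm of the random variable $[e^k]$. Since $e^1=-Z(HJ\theta+\gamma(1))$, we have $a_1\le C\sqrt\Lambda$.

The matrix $\chi^k$ is independent of $e^k$. Apply Minkowski's inequality to (6), using Lemma 7, (3) and (4):
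$$a_{k+1}\le\rho a_k+C\sqrt\nu\,s_k,\qquad\text{so}\qquad\frac{a_{k+1}}{s_{k+1}}\le\omega_k\Big(\rho\frac{a_k}{s_k}+C\sqrt\nu\Big).$$
We have $\omega_k\rho\le(1+\rho)/2$ from some index on, and that index depends only on $\phi,B,\rho$. Therefore
$$a_k\le C\sqrt\Lambda\,s_k,\qquad\rho^{k-1}\le Cs_k.\tag{8}$$
Since $s_kq^k=-Fe^k+\xi^k$, it follows that $\mathbb E\|q^k\|^2\le C\Lambda$.

As $J\theta\in\operatorname{range}K$, we have $YHJ\theta=J\theta$. For $t_k\le t<t_{k+1}$, (5) now reads
$$x(t)-J\theta=Y\bar\gamma_t+\Delta_t,\qquad\Delta_t=Xe^k+Y(\bar\gamma_{t_k}-\bar\gamma_t),\qquad\mathbb E\|\Delta_t\|^2\le C\Lambda s_k^2.\tag{9}$$
Thus $\sqrt t\,\Delta_t\to0$ in $L^2$, and the central limit theorem for $\bar\gamma_t$ gives the limit law in (a).

Also $\sum_k\mathbb E\|Xe^k\|^2<\infty$, so $Xe^k\to0$ almost surely. The strong law for $\bar\gamma_t$ completes (a).

### Step 5: the second-order term

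The vector $Y\bar\gamma_t$ has covariance $\Sigma/t$. By (9), only the cross moment $\mathbb E[\Delta_t\bar\gamma_t^\top]Y^\top$ remains. Cauchy–Schwarz would lose a factor $\sqrt{\phi(t)}$, so we compute it exactly.

By (4), every difference $\bar\gamma_s-\bar\gamma_{s'}$ with $s,s'\le t$ is uncorrelated with $\bar\gamma_t$. So is each $\chi^j\xi^j$. Put $\Psi=I-\operatorname{diag}(p_h)F$. Then (6) gives, for $j<k$,
$$\mathbb E\big(e^{j+1}\bar\gamma_t^\top\big)=\Psi\,\mathbb E\big(e^j\bar\gamma_t^\top\big),\qquad\mathbb E\big(e^1\bar\gamma_t^\top\big)=-Z/t.$$
The cross moment is therefore $-X\Psi^{k-1}ZY^\top/t$.

Jensen's inequality and Lemma 7 give $[\Psi e]\le\rho[e]$. By (8), the cross moment has operator norm at most $C\rho^{k-1}/t\le Cs_k^2$, and hence trace norm at most $C\nu s_k^2$. This proves Proposition 6. $\square$

### Proof of Theorems 1 and 2(iii)

For the relay protocol, $K=J$. For the direct protocol, $K=K_0$, which equals $J$ in the connected case. So only (c) remains.

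Each round costs $O(1+\|\theta\|^2)$ expected bits by Proposition 6. In the relay protocol this uses that there are at most $NB$ hops per round, each with a header of fixed length. Next,
$$\int_{t_k}^{t_{k+1}}\phi(s)\frac{ds}s\ge\phi(t_k)\log\Big(1+\frac1{\phi(t_k)}\Big)\ge\log2,$$
so at most $2\Phi(t)$ rounds begin by time $t$.

Finally, $t_{k+1}-t_k\ge BT/\phi(T)$ whenever $t_k\ge T$. So rounds occupy at most $\phi(T)+2B$ slots of $(T,2T]$. $\square$

## 5. Proof of Theorem 2(i) and (ii)

(i) The matrices $\mathbb EL(t)$ and $A$ are positive semidefinite, with kernels $\operatorname{range}K_0$ and $\ker H$. A5 says that these kernels meet only in $0$, which means that $HK_0$ is injective.

Otherwise, take $v\ne0$ in both kernels. Then $L(t)v=0$ almost surely and $Hv=0$, so $v^\top x(t)$ is constant along CIRFE. Convergence to $J\theta$ then forces the initial state into the hyperplane $v^\top x=v^\top J\theta$.

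(ii) Whitening does not affect the rank, so use the original $H$. If fewer than $j$ rows see some set of $j$ clusters, the corresponding columns of $HK_0$ are dependent.

Conversely, under the counting condition, Hall's theorem matches the clusters to distinct rows that see them. A cluster contains at most one vertex of each agent, so the nonzero entries of $HK_0$ come from distinct positions of $H$. The minor on the matched rows is thus a polynomial in these entries, and the monomial of the matching does not cancel. A nonzero polynomial vanishes only on a null set. (This is the standard generic-rank argument [15].) $\square$

## 6. Proof of the lower bounds

Given $\zeta$ and all data up to slot $t$, the coordinate $\theta_r$ is Gaussian. With $G_t=G+(t\tau^2)^{-1}I$, its mean and variance are
$$\theta^\circ_t=b(t)^\top\bar y_t,\qquad v_t=\frac{(G_t^{-1})_{rr}}t\ge\frac{(G^{-1})_{rr}}t-\frac{\|G^{-1}\|^2}{\tau^2t^2},$$
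where $b(t)$ is the $r$-th column of $HJG_t^{-1}$. Consequently,
$$\theta^\circ_t-\theta_r\sim\mathcal N(0,v_t)\quad\text{is independent of}\quad\tilde\theta_t-\theta^\circ_t.\tag{10}$$

As $\tau\to\infty$, $b(t)\to b$ uniformly in $t$. Take $\tau$ so large that
$$\sigma_t^2:=\sum_{l\ne n}\|b_l(t)\|^2\ge\frac2\pi\sigma^2\ \text{ for all }t,\qquad\frac{\|G^{-1}\|^2}{\tau^2}\le\frac{\sigma^2}{2048}.$$

**Lemma 8.** For integers $1\le\ell\le t$ and any $\alpha>0$,
$$\mathbb P\big(|\tilde\theta_t-\theta^\circ_t|\le\alpha,\ \mathcal M(t)=\mathcal M(t-\ell+1)\big)\le\frac{\alpha t}{\sigma\sqrt\ell}.$$

*Proof.* Let $\theta'$ be the estimate obtained by replacing $w_{t-\ell+2},\dots,w_t$ with silence. On the event in question, $\tilde\theta_t=\theta'$. So it suffices to bound $\mathbb P(|\theta'-\theta_t^\circ|\le\alpha)$, without conditioning on silence.

Condition on $\theta$, $\zeta$, all data up to slot $t-\ell$, and agent $n$'s data up to slot $t$. This determines $\theta'$. The other agents' last $\ell$ noises remain independent standard Gaussians, so $\theta_t^\circ$ is conditionally Gaussian with variance $\ell\sigma_t^2/t^2$. Its density is at most $t/(2\sigma\sqrt\ell)$. $\square$

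**Proof of Theorem 3(i).** Note that $1\le m_T\le T$. Take
$$\ell=\lceil T/(8m_T)\rceil,\qquad\alpha=\sigma\sqrt\ell/(8T).$$
There are at least $7T/8$ integers $t\in[T+\ell,2T]$. For each of them, the bound of Lemma 8 is at most $1/4$.

A slot lies in at most $\ell-1$ of the windows $(t-\ell+1,t]$. Summing over these $t$,
$$\sum_t\mathbb P\big(\mathcal M(t)\ne\mathcal M(t-\ell+1)\big)\le(\ell-1)m_T\le T/8.$$
Hence $\sum_t\mathbb P(|\tilde\theta_t-\theta_t^\circ|>\alpha)\ge\frac34\cdot\frac78T-\frac18T\ge T/2$, and
$$\frac1T\sum_{t=T+1}^{2T}\mathbb E(\tilde\theta_t-\theta_t^\circ)^2\ge\frac{\alpha^2}2\ge\frac{\sigma^2}{1024\,Tm_T}.$$

By (10), $\mathbb E(\tilde\theta_t-\theta_r)^2=v_t+\mathbb E(\tilde\theta_t-\theta_t^\circ)^2$. For $t>T$, the variance $v_t$ falls short of $(G^{-1})_{rr}/t$ by at most $\sigma^2/(2048T^2)\le\sigma^2/(2048Tm_T)$. The claim follows. $\square$

**Proof of Theorem 3(ii).** By efficiency and dominated convergence, $\sqrt t(\tilde\theta_t-\theta_r)\Rightarrow\mathcal N(0,(G^{-1})_{rr})$ under the prior as well. The variable $\sqrt t(\theta_t^\circ-\theta_r)$ has the same limit.

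Dividing characteristic functions, as (10) permits, shows that the characteristic function of $\sqrt t(\tilde\theta_t-\theta_t^\circ)$ tends to $1$. So this variable tends to $0$ in probability.

Fix $\eta>0$ and put $T_j=\lceil(1+\eta)^j\rceil$. Apply Lemma 8 with $t=T_{j+1}$, $\ell=T_{j+1}-T_j+1$ and $\alpha=\epsilon/\sqrt t$. It gives
$$\limsup_j\,\mathbb P\big(\mathcal M(T_{j+1})=\mathcal M(T_j)\big)\le\frac\epsilon\sigma\sqrt{\frac{1+\eta}\eta}.$$
Since $\epsilon$ is arbitrary, these probabilities tend to $0$.

By time $t$, there are $(1+o(1))\log t/\log(1+\eta)$ completed blocks $(T_j,T_{j+1}]$. The expected number of silent ones is $o(\log t)$. By Markov's inequality,
$$\mathbb P\Big(\mathcal M(t)\ge\frac{\log t}{2\log(1+\eta)}\Big)\to1.$$
As $\eta>0$ is arbitrary, the claim follows. $\square$

**Proof of Corollary 4.** Suppose that $f(t)/\log t$ is bounded along a sequence tending to infinity, and that a protocol as stated exists. Every message costs at least one bit, so in either accounting $\mathbb E_\theta\mathcal M(t)=O(f(t))$.

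Along this sequence, $\mathcal M(t)/\log t$ is then tight for each $\theta$. By dominated convergence it is tight under the prior, contradicting Theorem 3(ii).

Conversely, suppose $f(t)/\log t\to\infty$. With $m$ ranging over integers, define
$$\psi(t)=\max\Big\{1,\inf_{m\ge t}\sqrt{\frac{f(m)}{\log(m+1)}}\Big\},\qquad\phi(t)=\min\Big\{t,\ \inf_{s\ge1}\psi(s)\max(1,t/s)\Big\}.$$
The function $\phi$ is an infimum of nondecreasing functions whose ratios to $t$ are nonincreasing. Also $\min\{\sqrt t,\psi(\sqrt t)\}\le\phi(t)\le\psi(t)$. So $\phi$ is a rate, and
$$\phi(t)\Phi(t)=O(f(t)).\tag{11}$$
Theorem 1 now supplies the protocol. $\square$

## 7. Proof of Theorem 5

Run the relay protocol with a rate satisfying (11). In round $k$, agent $n$ replaces $R_n$ by its sample covariance plus $I/t_k$.

For the analysis, whiten by the true $R$. Then $A$ and $H^\top$ in (1) become $A_k=H^\top W_kH$ and $H^\top W_k$. Here $W_k\succ0$ depends only on the data, and $W_k\to I$ almost surely.

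Define $X_k,F_k,Y_k,Z_k$ by making the same substitutions in Step 2, including inside $\Sigma$. They converge almost surely to $X,F,Y,Z$. Moreover $Y_kHJ\theta=J\theta$ and $Z_kHJ\theta=SJ\theta$ for all $k$. So $e^k=z^k-Z_k\bar y_{t_k}$ satisfies
$$e^{k+1}=(I-\chi^kF_k)e^k+\chi^k\xi^k-(Z_{k+1}\bar\gamma_{t_{k+1}}-Z_k\bar\gamma_{t_k}).$$
The seminorm $[\cdot]$ does not depend on $W_k$.

Fix $\epsilon>0$. Let $\Omega$ be the event that

- $\frac12I\preceq W_k\preceq2I$ and $\|Z_k-Z\|\le\epsilon$ for all $k\ge j$, and
- $\mathbb E\big([e^j]^2\mid\text{data}\big)\le c_0$.

This event is determined by the data. The conditional expectation is finite, because $e^j$ takes finitely many values given the data. So $\mathbb P(\Omega)$ is as close to $1$ as we wish when $j$, and then $c_0$, are large.

On $\Omega$, Lemma 7 holds for all $k\ge j$ with a common $\rho'<1$. Let $a_k$ be the $L^2$ norm of $[e^k]\mathbf 1_\Omega$. Since $\chi^k$ is independent of $e^k$ and the data jointly, the argument of Step 4 gives
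$$a_{k+1}\le\rho'a_k+Cs_k+C\epsilon\,t_k^{-1/2}\qquad(k\ge j),$$
with $C,\rho'$ independent of $\epsilon,j,c_0$.

As $\omega_k\to1$ and $\sqrt{t_k}\,s_k\to0$, we obtain $\limsup_k\sqrt{t_k}\,a_k\le C\epsilon/(1-\rho')$. Hence $\sqrt{t_k}\,[e^k]\to0$ in probability. Efficiency follows from $x^k-J\theta=Y_k\bar\gamma_{t_k}+X_ke^k$, from $\omega_k\to1$, and from Slutsky's theorem.

The same bound gives $\mathbb E(\|q^k\|^2\mathbf 1_\Omega)=O(\phi(t_k))$. By Jensen's inequality, round $k\ge j$ costs $O(\log(1+\phi(t_k)))$ expected bits on $\Omega$. The earlier rounds cost finitely many bits. The total is therefore $O_{\mathbb P}(\Phi(t)\log(1+\phi(t)))$, which is $O_{\mathbb P}(f(t))$ by (11). $\square$
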